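\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}

\title[Quiver bundles and quasimaps]{The exact range in which stable quiver bundles are quasimaps}
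\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Kim proved that, for large $\delta$, the $\delta$-stable framed twisted quiver bundles with moment map relations on a smooth projective curve are the stable twisted quasimaps to a Nakajima quiver variety. For every quiver, twisting, genus, rank and degree, we determine the exact set of $\delta$ for which his comparison holds, and in particular the optimal threshold. The answer depends only on discrete data. It follows from an existence theorem for twisted quiver bundles with arbitrary homogeneous relations and arbitrary stability parameter: a class contains a semistable bundle if and only if it contains a semistable graded representation with two filtrations (in genus zero) or three filtrations (in positive genus).
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective complex curve of genus $g$. Take a framed double quiver, and line bundles $M_a$ on $C$ attached to its arrows, with $M_{a^+}\ot M_{a^-}\cong\omega_C$. For a rank vector $v$ and a degree vector $d$, Kim \cite[Theorems 4.3 and 6.6]{K} constructs symmetric obstruction theories on two moduli spaces:
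\begin{itemize}
\item the space of stable twisted quasimaps from $C$ to the quiver variety;
\item the space of $\delta$-stable twisted quiver bundles, for $\delta>0$.
\end{itemize}
He identifies them for large $\delta$, by showing that $\delta$-semistability, $\delta$-stability and quasimap stability are then equivalent \cite[Proposition 6.10]{K}. The ADHM case is due to Diaconescu \cite{Dia}. The finiteness of the set of walls is shown in \cite{Dia} and in \cite[\S 3.1]{KL}. These results rest on boundedness estimates. They give a sufficient condition on $\delta$ and a finite list of possible walls, but do not say which walls occur.

Here we determine exactly when the equivalence holds. The answer is given in terms of finite dimensional graded representations of the quiver, carrying two filtrations by subrepresentations if $g=0$ and three if $g\ge1$. Such an object has a class $(v,d)$ and a notion of $\delta$-stability, and only the degrees of the $M_a$ enter the definitions. We prove the following, with no restriction on the quiver, the twisting, the genus or the class (Theorem \ref{main}).
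\begin{itemize}
\item For each $\delta>0$, Kim's equivalence holds for bundles on $C$ if and only if it holds for filtered representations.
\item The optimal threshold $\delta_*(v,d)$ is the largest $\delta$ for which some $\delta$-semistable filtered representation is not generated by its framing.
\item The threshold, the set of all walls, and the set of $\delta$ for which semistable bundles exist do not depend on the moduli of $C$ or of the $M_a$.
\end{itemize}

When only the total degree $n$ is fixed, we compute the threshold from weights at torus fixed points of quiver varieties. The formula is exact for $n$ beyond an explicit bound, and correct up to one rounding for every $n$ (Theorem \ref{total}). For instance, for ADHM sheaves of rank $r$ and degree $n$, with framing of rank $\kappa$ and loops twisted by degrees $m_1\ge m_2$, $m_1\geq0$, the optimal threshold is
\[ \delta_*=\frac{r-1}{\kappa}\,\max\Big\{0,\ n+\frac{m_1r(r-2)}{2}\Big\}. \]

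The main work is to decide when a semistable twisted quiver bundle of a given class exists. Theorem \ref{exist} does this for any quiver, any homogeneous relations and any stability parameter. The criterion applies to the given integral class on the given curve. The closest earlier result we know is that of Bradlow, Garc\'ia-Prada, Gothen and Heinloth \cite{BGGH}. They treat chains, that is, linearly oriented quivers of type $A$ without relations, in positive genus, when the gaps of the parameter exceed $2g-2$ (and, for $g>1$, when they all equal $2g-2$). There they obtain explicit inequalities and also irreducibility. Their argument uses a vanishing of $\mathrm{Ext}^2$, which is not available under the moment map relations.

Our proof goes from bundles to filtrations by degenerating $C$ to a monomial curve, as in Pinkham \cite{Pi}, and applying the semistable reduction of Langton \cite{La}. Conversely, a semistable filtered representation gives a semistable logarithmic connection on any curve. Simpson's construction \cite{Si} turns it into a graded Higgs bundle. We then show that in positive genus the Higgs field can be dispensed with, by minimizing an algebraic form of Hitchin's Morse function \cite{Hi}.

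As in \cite[Proposition 6.10]{K}, the moment map is taken at level zero. We do not decide whether stable objects exist for a parameter lying on a wall.

\section{Quiver bundles and filtered representations}

\subsection{Set-up}\label{setup}
Let $\Gamma$ be a finite quiver with vertex set $I$ and arrows $a:ta\ra ha$. For $x\in\ZZ^I$, let $|x|$ be the sum of its entries. Let $\Lambda$ be a lattice, and give each arrow a degree $[a]\in\Lambda$. We assume that some homomorphism $\sigma:\Lambda\ra\ZZ$ is positive on all the nonzero $[a]$. The torus $T=\Hom(\Lambda,\CC^\times)$ acts on $\Rep(\Gamma,v)$ by rescaling the arrows. Let
\[ Z\subset\Rep(\Gamma,v) \]
be a closed subset invariant under $T\times\prod_iGL_{v_i}(\CC)$. If a representation lies in $Z$, so does the associated graded of any filtration of it.

Choose line bundles on $C$ indexed by a basis of $\Lambda$. Their tensor products give line bundles $M^\chi$ for $\chi\in\Lambda$. Put $M_a=M^{[a]}$ and $m(\chi)=\deg M^\chi$. A {\em twisted quiver sheaf} $E$ consists of coherent sheaves $E_i$ and maps $\phi_a:E_{ta}\ra E_{ha}\ot M_a$. It is a {\em bundle} if the $E_i$ are locally free. Its {\em class} is $(\rk E,\deg E)\in\NN^I\times\ZZ^I$. It {\em takes values in $Z$} if its fibre at a general point, written in local trivializations of the chosen line bundles, lies in $Z$.

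Fix $\alpha\in\RR^I$. The {\em weight} of an object of class $(v,d)$ is
\begin{equation}\label{weight} \wt=\sum_{i\in I}(d_i-\alpha_iv_i). \end{equation}
An object is {\em semistable} if it has weight $0$ and all its subobjects have weight $\le0$. It is {\em stable} if moreover its nonzero proper subobjects have negative weight. This is the slope stability of \cite{AG}, normalized to slope zero. A semistable sheaf is torsion free.

We also use these notions on singular integral projective curves, with $\deg=\chi-\rk\cdot\chi(\cO)$. We use them as well for sheaves with additional operators, which subobjects are then required to preserve.

The weights of the subobjects of a sheaf $E$ of rank $v$ are bounded above. They lie in the set
\[ \Omega=\{k-\alpha\cdot v' : k\in\ZZ,\ 0\le v'\le v\}, \]
which meets every bounded interval in a finite set. As $\wt$ is additive, the sum of two subobjects of maximal weight again has maximal weight. So there is a largest subobject $B(E)$ of maximal weight. Every quotient of $B(E)$ has weight $\ge0$, and every nonzero subobject of $E/B(E)$ has weight $<0$. Hence $E/B(E)$ is torsion free, and
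\begin{equation}\label{nohom} \Hom\big(B(E),(E/B(E))\ot\xi\big)=0 \end{equation}
for a quiver sheaf $E$ and a line bundle $\xi$ of degree $0$. If $\wt E=0$, then $E$ is semistable if and only if $\wt B(E)=0$.

\subsection{Filtered representations}
A {\em graded representation} is a finite dimensional representation $V$ of $\Gamma$ with decompositions $V_i=\bigoplus_{\chi\in\Lambda}V_{i,\chi}$, such that $a$ maps $V_{ta,\chi}$ into $V_{ha,\chi+[a]}$. Its subrepresentations are always taken to be graded. Write $\dim V_\chi=(\dim V_{i,\chi})_{i\in I}$ and
\[ \deg^0V=-\sum_\chi m(\chi)\dim V_\chi\in\ZZ^I. \]

\begin{Def}
A {\em $b$-filtered representation} is a graded representation $V$ with $b$ finite decreasing filtrations $F_1^\bullet,\dots,F_b^\bullet$ by subrepresentations, indexed by $\ZZ$. The {\em class} of a subrepresentation $N\subset V$ is $(\dim N,\deg N)$, where
\[ \deg N=\deg^0N+\sum_{j=1}^b\sum_{k\in\ZZ}k\,\dim\frac{N\cap F_j^k}{N\cap F_j^{k+1}}\ \in\ZZ^I. \]
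Weight, semistability and stability are defined by \eqref{weight} as before.
\end{Def}

For one vertex and no arrows, this is the semistability of multifiltered vector spaces of Faltings and W\"ustholz \cite{FW}. Put
\[ b(0)=2,\qquad b(g)=3\ \text{ for } g\ge1. \]

\begin{Thm}\label{exist}
For every $\alpha$, $Z$ and $(v,d)$, the following are equivalent.
\begin{enumerate}
\item There is a semistable twisted quiver bundle on $C$ of class $(v,d)$ with values in $Z$.
\item There is a semistable $b(g)$-filtered representation of class $(v,d)$ whose underlying representation lies in $Z$.
\end{enumerate}
\end{Thm}

We reduce to the untwisted case in \S\ref{untwist}. The two directions are treated in \S\ref{down} and \S\ref{up}, and the proof is completed in \S\ref{finish}.

\subsection{Semistable reduction}
Let $\cC\ra\Aff^1=\operatorname{Spec}\CC[s]$ be a flat projective family of integral curves. Let $\cE=(\cE_i)$ be coherent sheaves on $\cC$, flat over $\Aff^1$, with finitely many operators $\cE_i\ra\cE_j\ot L$ for various line bundles $L$. Each operator is either $\cO$-linear or, when $\cC=C\times\Aff^1$, of the form $s\nabla$ for a logarithmic connection $\nabla$ along $C$.

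\begin{Lemma}\label{langton}
Suppose that the fibres of $\cE$ over all $s\ne0$ are semistable. Then there is a subobject $\cE'\subset\cE$, equal to $\cE$ over $s\ne0$, whose fibre over $0$ is semistable. If $\CC^\times$ acts on $(\cC,\cE)$, rescaling $s$ and each operator, then $\cE'$ can be taken invariant.
\end{Lemma}

\begin{proof}
This is Langton's argument (\cite{La}, \cite[\S 2.B]{HL}); we check it for our weights. Put $\cE^0=\cE$. Given $\cE^n$, put
\[ E^n=\cE^n/s\cE^n,\quad B^n=B(E^n),\quad G^n=E^n/B^n, \]
and $\cE^{n+1}=\ker(\cE^n\ra G^n)$. The construction is canonical, hence equivariant. Suppose that no $E^n$ is semistable.

The exact sequence $0\ra G^n\ra E^{n+1}\ra B^n\ra0$ gives $0<\wt B^{n+1}\le\wt B^n$, and equality forces $B^{n+1}\ra B^n$ to be injective. These weights lie in $\Omega$, so they are eventually constant. Then the ranks of the $B^n$ are eventually constant too. From that point on, the cokernel of $B^{n+1}\ra B^n$ is torsion of weight $0$, hence zero. After renumbering, $B^{n+1}\ra B^n$ and $G^n\ra G^{n+1}$ are isomorphisms for all $n\ge0$.

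For $n\geq1$, the image of $\cE^n$ in $E^0$ is then $B^0$. Thus $\cE^0/\cE^n$ is killed by $s^n$, its reduction modulo $s$ is $G^0$, and its Hilbert polynomial is $n$ times that of $G^0$. The $n$ graded pieces of its $s$-adic filtration are quotients of $G^0$, so all of them equal $G^0$. Hence $\cE^0/\cE^n$ is flat over $\CC[s]/s^n$.

The quotients of $\cE^0$ with the Hilbert polynomials of $G^0$ and with kernel preserved by the operators form a closed subscheme of a product of relative Quot schemes. This scheme is projective over $\Aff^1$ and has a section over every $\CC[s]/s^n$, so it surjects onto $\Aff^1$. Therefore a fibre over $s\ne0$ has a quotient of weight $\wt G^0<0$, a contradiction.
\end{proof}

The new special fibre has the same class as the other fibres. If they take values in $Z$, so does it, because $Z$ is closed and $\cE'$ is locally free near a general point of the special fibre.

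\subsection{Removing the twist}\label{untwist}
Call a twisted quiver sheaf {\em graded} if $E_i=\bigoplus_\chi E_{i,\chi}$ and $\phi_a$ raises $\chi$ by $[a]$.

\begin{Lemma}\label{grading}
If Theorem \ref{exist}(1) holds, then it holds with a graded bundle.
\end{Lemma}

\begin{proof}
Choose $\sigma$ as in \S\ref{setup} which, in addition, kills no nonzero sum of at most $|v|$ elements $\pm[a]$. Apply Lemma \ref{langton} to $E[s]$ on $C\times\Aff^1$, with the operators $s^{\sigma[a]}\phi_a$. The special fibre is semistable and has a $\ZZ$-grading $\bigoplus E_{i,k}$, in which $\phi_a$ raises $k$ by $\sigma[a]$.

Form the graph whose vertices are the nonzero $E_{i,k}$ and whose edges are the nonzero components of the $\phi_a$. It has at most $|v|$ vertices. Along a simple cycle, the signed sum of the $[a]$ is killed by $\sigma$, and so it is zero. Hence the vertices can be given degrees in $\Lambda$ compatible with the edges.
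\end{proof}

Let $u$ be a dimension vector on $I\times\Lambda$ lying over $v$. Let $\Gamma_u$ be the finite quiver on the support of $u$, with arrows $(ta,\chi)\ra(ha,\chi+[a])$. Give the vertex $(i,\chi)$ the parameter $\alpha_i+m(\chi)$, and let $Z_u\subset\Rep(\Gamma_u,u)$ be the preimage of $Z$. Graded representations of dimension $u$ are representations of $\Gamma_u$. Likewise,
\[ E\mapsto(E_{i,\chi}\ot M^\chi)_{i,\chi} \]
identifies graded twisted bundles of rank $u$ with untwisted $\Gamma_u$-bundles. Both identifications preserve weights, and they shift degrees in the same way.

For graded $E$, the torus $T$ acts on the sheaves $E_i$ and rescales the $\phi_a$. It therefore preserves $B(E)$, so $B(E)$ is graded. Thus $E$ is semistable if and only if the corresponding $\Gamma_u$-bundle is. By Lemma \ref{grading}, it is enough to prove Theorem \ref{exist} for each $(\Gamma_u,Z_u)$. {\em In \S\ref{down} and \S\ref{up} we therefore assume $\Lambda=0$.}

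\section{From bundles to filtrations}\label{down}

\begin{Prop}\label{cusp}
Let $E$ be a semistable quiver bundle on $C$ with values in $Z$. Suppose that some rational function on $C$ has a pole of order $q\ge1$ at a point $p$ and no other pole. Then there is a semistable $(q+1)$-filtered representation in $Z$ with the same class as $E$.
\end{Prop}

\begin{proof}
For a vector bundle $A$ on $C$, put
\[ R(A)=\bigoplus_{n,k\in\ZZ}H^0\big(C,A(\min(k,n)\,p)\big)\,s^ky^n. \]
Let $\Sigma\subset\NN$ be the semigroup of pole orders of functions regular on $C\setminus p$. It contains $q$ and has finite complement.

The $\CC[s]$-algebra $R(\cO)$ is generated by $y$ and by elements $f_ks^ky^k$, where $k$ runs over generators of $\Sigma$ and $f_k$ has pole order $k$. In the same way $R(A)$ is a finitely generated $R(\cO)$-module, because the leading terms at $p$ of the sections of $A$ over $C\setminus p$ form a finitely generated module over the semigroup ring of $\Sigma$.

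Let $\cC=\operatorname{Proj}R(\cO)$, for the grading by $n$. It is flat and projective over $\Aff^1$, and the grading by $k$ defines a $\CC^\times$-action. Over $s\ne0$ it is $C\times\CC^\times$. Its special fibre $C_0$ is the integral curve with the two affine charts
\[ \operatorname{Spec}\CC[x^k:k\in\Sigma]\quad\text{and}\quad\operatorname{Spec}\CC[x^{-1}], \]
glued along $\operatorname{Spec}\CC[x^{\pm1}]$. The modules $R(E_i)$ define a flat equivariant quiver sheaf on $\cC$, whose fibres over $s\neq0$ are $E$. Lemma \ref{langton} gives a semistable equivariant quiver sheaf $G$ on $C_0$, with the class of $E$ and with values in $Z$.

Over the open orbit, the sections of $G$ are $V\ot\CC[x^{\pm1}]$ for a representation $V\in Z$. Since $G$ is torsion free and equivariant, its sections over the two charts are
\[ \bigoplus_kV_kx^k\quad\text{and}\quad\bigoplus_kV'_kx^k \]
for subrepresentations $V_k,V_k'$ of $V$. We have $V_k\subset V_{k+q}$ and $V'_{k+1}\subset V'_k$. Moreover $(V_k,V'_k)$ is $(0,V)$ for $k\ll0$ and $(V,0)$ for $k\gg0$. Define $q+1$ filtrations by
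\[ F_j^l=V_{j-1-ql}\quad(1\le j\le q),\qquad F_{q+1}^l=V'_{l-1}. \]

A subrepresentation $N\subset V$ defines a subobject $G_N\subset G$, with sections $\bigoplus(N\cap V_k)x^k$ and $\bigoplus(N\cap V'_k)x^k$. Let $\epsilon_l$ be $1$ for $l\le0$ and $0$ otherwise. The \v Cech complex gives, in $\ZZ^I$,
\begin{align*}
\chi(G_N)&=\sum_k\big(\dim(N\cap V_k)+\dim(N\cap V'_k)-\dim N\big)\\
&=\sum_{j,l}\big(\dim(N\cap F_j^l)-\epsilon_l\dim N\big)
=\sum_{j,l}l\,\dim\frac{N\cap F_j^l}{N\cap F_j^{l+1}}.
\end{align*}
Now raise all indices of one filtration by $g-1$. Since $\chi(\cO_{C_0})=1-g$, we get $\deg N=\deg G_N$ for every $N$. So $V$ has the class of $G$ and is semistable.
\end{proof}

\section{From filtrations to bundles}\label{up}

\subsection{The bundle of a filtered representation}\label{EV}
Let $V$ be $b$-filtered. Choose distinct points $p_1,\dots,p_b\in C$, with maximal ideals $\mathfrak m_j\subset\cO_{C,p_j}$. Let $E(V)\subset V\ot\CC(C)$ be the quiver bundle which equals $V\ot\cO$ away from these points and has stalk $\sum_kF_j^k\ot\mathfrak m_j^{-k}$ at $p_j$.

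For a subrepresentation $N$, the saturated subobject of $E(V)$ with generic fibre $N\ot\CC(C)$ has class $(\dim N,\deg N)$. We call such subobjects {\em constant}. Thus $V$ is semistable if and only if $E(V)$ has weight $0$ and no constant subobject has positive weight. Other subobjects may well destabilize $E(V)$. Nevertheless, the following holds.

\begin{Prop}\label{realize}
Let $V\in Z$ be a semistable $b$-filtered representation. Suppose that $g\ge1$, or that $g=0$ and $b=2$. Then there is a semistable quiver bundle on $C$ with the class of $V$ and with values in $Z$.
\end{Prop}

For $g=0$, take $p_1=0$ and $p_2=\infty$. Then $E(V)$ is equivariant for the rotations of $\PP^1$. The saturated subobject $B(E(V))$ is invariant, hence constant, and so $E(V)$ is semistable. The case $g\ge1$ is proved in \S\ref{finish}.

\subsection{Hodge bundles}
Put $L=\omega_C(p_1+\dots+p_b)$. Consider pairs $(E,D)$, where $E$ is a quiver bundle and $D:E\ra E\ot L$ commutes with the arrows. Here $D$ is either a logarithmic connection or a {\em Higgs field}, that is, an $\cO$-linear map. Semistability of a pair refers to $D$-invariant subobjects.

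\begin{Def}
A {\em Hodge bundle} is a semistable Higgs pair $(E,\Phi)$ with a decomposition $E=\bigoplus_{k\in\ZZ}E^k$ into quiver bundles, such that $\Phi E^k\subset E^{k+1}\ot L$. It is {\em simple} if it has no nonzero proper graded $\Phi$-invariant subobject of weight $0$. Its {\em height} is
\[ \hgt(E)=-\sum_kk\wt E^k=-\sum_j\wt E^{\ge j}. \]
\end{Def}

The two sums agree because $\wt E=0$. Each $E^{\ge j}$ is $\Phi$-invariant, so the height is a finite sum of nonnegative elements of $-\Omega$. Every bounded interval contains only finitely many such sums. Hence a nonempty set of Hodge bundles of rank $v$ has a member of least height.

The next lemma is a version of Simpson's theorem \cite[Theorem 2.5]{Si}. The derivation from Langton's argument follows Langer \cite[\S 5]{Lg}.

\begin{Lemma}\label{simpson}
Let $(E,D)$ be a semistable pair. There is a finite increasing filtration $S_\bullet$ of $E$ by quiver subbundles, with $DS_l\subset S_{l+1}\ot L$, such that $\bigoplus_lS_l/S_{l-1}$ with the induced Higgs field is a Hodge bundle.
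\end{Lemma}

\begin{proof}
Apply Lemma \ref{langton} to $E[s]$, with the operators $\phi_a$ and $sD$. The invariant subobject has the form $\bigoplus_lS_ls^l$, and its special fibre is $\bigoplus_lS_l/S_{l-1}$. This is semistable, hence locally free.
\end{proof}

\subsection{Lowering the height}
In this subsection $g\ge1$. The genus is used only in the following lemma.

\begin{Lemma}\label{theta}
Let $H$ be a nonzero vector bundle on $C$ with $H^0(H\ot\xi)=0$ for all line bundles $\xi$ of degree $0$. Then $H^1(H)\ne0$.
\end{Lemma}

\begin{proof}
Suppose $H^1(H)=0$. Let $\rho=\rk H$ and $p\in C$. Then $h^0(H(p))=\chi(H(p))=\rho$. Since $H^0(H(p-p'))=0$ for every $p'\in C$, the evaluation map $\cO^\rho\ra H(p)$ is injective on every fibre. So it is an isomorphism, and $\rho=\rho(1-g)$. This contradicts $g\geq 1$.
\end{proof}

\begin{Lemma}\label{lower}
Let $(E,\Phi)$ be a simple Hodge bundle such that the quiver bundle $E$ is not semistable. Then there is a Hodge bundle $E'$ of the same class with $\hgt(E')<\hgt(E)$. For each $p\in C$, the representation $E'|_p$ is the associated graded of a filtration of $E|_p$.
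\end{Lemma}

\begin{proof}
Let $\cK$ be the sheaf of endomorphisms of the quiver bundle $E$ which commute with $\Phi$ and raise the grading by one. The field $\Phi$ itself defines a map $L^{-1}\ra\cK$. Let $B=B(E)$, formed without regard to $\Phi$. It has positive weight, so it is not $\Phi$-invariant. Hence the image $H$ of $\cK\ra\mathcal Hom(B,E/B)$ is a nonzero vector bundle. By \eqref{nohom} and Lemma \ref{theta}, $H^1(H)\ne0$. Therefore $H^1(\cK)\ne0$.

Cover $C$ by two affine open sets $U_0,U_1$, and let $\eta\in\cK(U_0\cap U_1)$ represent a nonzero class. Glue $(E,\Phi)|_{U_0}$ to $(E,\Phi)|_{U_1}$ by the automorphism $1+\eta$. We obtain a Higgs pair $(E_\eta,\Phi)$ with the same fibres as $E$. The $E^{\ge k}$ glue to a filtration $R^k$ of $E_\eta$, with $\Phi R^k\subset R^{k+1}\ot L$ and $\gr_R(E_\eta,\Phi)=(E,\Phi)$.

If $P\subset E_\eta$ is $\Phi$-invariant, then $\gr_RP$ is a graded $\Phi$-invariant subobject of $E$ of the same weight. As $E$ is simple, the pair $(E_\eta,\Phi)$ is stable. Let $S_\bullet$ be a filtration of $E_\eta$ given by Lemma \ref{simpson}, and let $E'$ be its associated graded. It remains to compare the heights.

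Let $w_{kl}$ be the weight of
\[ (R^k\cap S_l)\big/(R^{k+1}\cap S_l+R^k\cap S_{l-1}). \]
Then $\hgt(E)=-\sum kw_{kl}$, $\hgt(E')=-\sum lw_{kl}$ and $\sum w_{kl}=0$. The subobjects
\[ P^j=\sum_lR^{j+l}\cap S_l\qquad(j\in\ZZ) \]
are $\Phi$-invariant and decrease from $E_\eta$ to $0$. Filter $P^j$ by the partial sums over $l$. The successive quotients are $(R^{j+l}\cap S_l)/(R^{j+l}\cap S_{l-1})$, so $\wt P^j=\sum_{k-l\ge j}w_{kl}$. It follows that
\[ \hgt(E')-\hgt(E)=\sum_{k,l}(k-l)w_{kl}=\sum_j\wt P^j\le0. \]

Suppose that equality holds. By stability, each $P^j$ is $0$ or $E_\eta$. Choose $j$ with $P^j=E_\eta$ and $P^{j+1}=0$, and put $A^k=R^k\cap S_{k-j}$. The $A^k$ span $E_\eta$, and $R^k\cap S_{k-j-1}=0$ for all $k$. Hence $R^k=\bigoplus_{k'\ge k}A^{k'}$. Also $\Phi A^k\subset A^{k+1}\ot L$.

This gives a filtered isomorphism $(E,\Phi)\ra(E_\eta,\Phi)$ which induces the identity on the associated graded. Over $U_i$ it has the form $1+\beta_i+(\text{terms of degree}\ge2)$, with $\beta_i\in\cK(U_i)$. Comparing terms of degree one on $U_0\cap U_1$ shows that $\eta$ is a coboundary, a contradiction.
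\end{proof}

\subsection{Proof of the existence theorem}\label{finish}

\begin{proof}[Proof of Proposition \ref{realize} for $g\ge1$]
Differentiation on $V\ot\CC(C)$ defines a logarithmic connection $\nabla$ on $E(V)$. A $\nabla$-invariant subspace of $V_i\ot\CC(C)$ is defined over $\CC$, as one sees by differentiating its reduced echelon basis. So the saturated $\nabla$-invariant subobjects are constant, and $(E(V),\nabla)$ is semistable. By Lemma \ref{simpson}, there is a Hodge bundle with the class of $V$ and with values in $Z$. Choose one, $E$, of least height.

If $E$ has a graded $\Phi$-invariant subobject of weight $0$, we may replace $E$ by the direct sum of this subobject and the quotient. The class and the height do not change, and the values stay in $Z$. So we may assume that $E$ is a direct sum of simple Hodge bundles.

Suppose that one summand is not semistable as a quiver bundle. Replace it by the Hodge bundle of Lemma \ref{lower}. The new direct sum takes values in $Z$ and has smaller height, which is impossible. Thus every summand is a semistable quiver bundle, and so is $E$.
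\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By \S\ref{untwist} we may assume $\Lambda=0$. Proposition \ref{realize} gives (2) $\Rightarrow$ (1). Assume (1). If $g=0$, apply Proposition \ref{cusp} with $q=1$.

If $g\ge1$, Proposition \ref{cusp} gives a semistable $b$-filtered representation for some $b$. Proposition \ref{realize} turns it into a semistable bundle on an elliptic curve. On that curve Proposition \ref{cusp} applies with $q=2$, and it gives three filtrations. Each step preserves the class and the condition imposed by $Z$.
\end{proof}

\section{Comparison of stabilities}

\subsection{Framed objects}
We return to a general $\Lambda$. By \S\ref{untwist} and \S\ref{EV}, a filtered representation $V$ still defines a twisted quiver bundle $E(V)$. Its general fibre is $V$, and it has a subobject of class $(\dim N,\deg N)$ for each $N\subset V$.

Fix a vertex $o$, and a class $(v,d)$ with $v_o=1$ and $d_o=0$. Put
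\[ r=|v|-1,\qquad n=|d|, \]
and assume $r\ge1$. A representation is {\em generated} if the subrepresentation $\langle V_o\rangle$ generated by $V_o$ is $V$. A quiver bundle is {\em generated} if its general fibre is. An object is {\em unframed} if its component at $o$ is zero. The {\em slope} of an unframed object of class $(v',d')$ is $|d'|/|v'|$.

For $\tau\in\RR$, take $\alpha_i=\tau$ for $i\ne o$, and $\alpha_o=n-r\tau$. A bundle or filtered representation of class $(v,d)$ is then semistable if and only if its unframed subobjects have slope $\le\tau$ and its unframed quotients have slope $\ge\tau$. We call it {\em $\tau$-semistable}.

Let $V$ be filtered of class $(v,d)$. Shift the grading and the filtrations so that $V_o$ has degree $\chi=0$ and lies in $F_j^0$ but not in $F_j^1$, for each $j$. This changes each $\deg N$ by one fixed multiple of $\dim N$. The multiple is zero, since $d_o=0$ both before and after. We always use this normalization. Then $\langle V_o\rangle\subset F_j^0$ for all $j$, so
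\begin{equation}\label{lowerdeg} \deg\langle V_o\rangle\ge\deg^0\langle V_o\rangle. \end{equation}
The right side takes finitely many values, because each degree $\chi$ occurring in $\langle V_o\rangle$ is a sum of at most $r$ elements $[a]$.

\begin{Cor}\label{generated}
If there is a generated bundle of class $(v,d)$ with values in $Z$, then there is a generated $b(g)$-filtered representation of that class in $Z$.
\end{Cor}

\begin{proof}
A generated bundle has no unframed quotient of positive rank, so it is $\tau$-semistable for all large $\tau$. For each such $\tau$, Theorem \ref{exist} gives a $\tau$-semistable $V$. If $V$ is not generated, then $V/\langle V_o\rangle$ has slope $\ge\tau$. By \eqref{lowerdeg}, this is impossible for large $\tau$.
\end{proof}

\subsection{Nakajima's quiver varieties}
We now take the setting of \cite[\S 6]{K}. Let $\overline Q$ be the double of a finite quiver, with arrows $a^\pm$. It has a framing vertex $0$, which carries $K\ot\cO_C$ for a vector space $K$ of dimension $\kappa\ge1$.

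As in Crawley-Boevey \cite{CB}, choose a basis of $K$. Replace $0$ by a vertex $o$ of dimension one, and replace each arrow at $0$ by its components in this basis. Call the resulting quiver $\Gamma$. Let $\Lambda$ have the basis consisting of the $[a^+]$ and one more element $\hbar$, and put $[a^-]=\hbar-[a^+]$. A component of an arrow has the degree of that arrow. We take $\sigma[a^\pm]=1$, $M^{[a^+]}=M_{a^+}$ and $M^\hbar=\omega_C$.

The moment map relations
\[ \sum_{ha^+=i}\phi_{a^+}\phi_{a^-}-\sum_{ha^-=i}\phi_{a^-}\phi_{a^+}=0\qquad(i\ne o) \]
are homogeneous of degree $\hbar$. So their zero locus $W$ is a possible choice of $Z$. So is the closed subset $W^u\subset W$ of representations which are not generated. {\em From now on, all bundles and representations of $\Gamma$ satisfy these relations.}

A bundle of class $(v,d)$ can be tensored with $E_o^{-1}$ without changing its class or its stability. So, for existence questions, our bundles are the framed twisted quiver bundles of \cite{K}. Kim's $\delta$-slope of the class $(v,d)$ is
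\begin{equation}\label{taudelta} \tau=\frac{n+\kappa\delta}{r}. \end{equation}
His $\delta$-(semi)stability is our $\tau$-(semi)stability. Indeed, both can be tested on saturated subobjects, where the inequalities are the same. We pass between $\delta$ and $\tau$ by \eqref{taudelta}.

The stable twisted quasimaps to the quiver variety for $\theta=(1,\dots,1)$ are the generated bundles. This is the equivalence of (3) and (4) in \cite[Proposition 6.10]{K}, which does not involve $\delta$. The rest of that proposition says that the following statement holds for bundles when $\delta$ is large:
\begin{itemize}
\item[$(*_\delta)$] For objects of class $(v,d)$, the conditions ``$\delta$-semistable'', ``$\delta$-stable'' and ``generated'' are equivalent.
\end{itemize}
When it holds, Kim's two moduli spaces are the same open substack of the stack of twisted quasimaps. Their symmetric obstruction theories are then given by the same complex.

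\begin{Def}
Let $\delta_*(v,d)$ be the supremum of the $\delta>0$ for which some $\delta$-semistable $b(g)$-filtered representation of class $(v,d)$ is not generated. Put $\delta_*(v,d)=0$ if there is no such $\delta$.
\end{Def}

\begin{Thm}\label{main}
\
\begin{enumerate}
\item For every $\delta>0$, statement $(*_\delta)$ holds for twisted quiver bundles on $C$ if and only if it holds for $b(g)$-filtered representations.
\item The number $\delta_*=\delta_*(v,d)$ is finite. Statement $(*_\delta)$ holds for all $\delta>\delta_*$. If $\delta_*>0$, it fails at $\delta=\delta_*$.
\item The set of $\delta$ for which a $\delta$-semistable bundle of class $(v,d)$ exists depends on $C$ and the $M_a$ only through $g$ and the $\deg M_a$. The same is true of the set of walls, that is, of the $\delta$ for which a strictly $\delta$-semistable bundle of that class exists.
\item A stable twisted quasimap of class $(v,d)$ exists if and only if
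\[ d=\deg^0V+\dim N_1+\dots+\dim N_k \]
for some generated graded representation $V$ of dimension $v$, with $V_o$ in degree $0$, and some unframed subrepresentations $N_1,\dots,N_k$ of $V$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Statement $(*_\delta)$ fails exactly when some semistable object is not generated, or some generated object is not stable. By Theorem \ref{exist} with $Z=W^u$, the first failure occurs for bundles if and only if it occurs for filtered representations.

A generated object fails to be stable exactly when it has a nonzero unframed subobject of slope $\ge\tau$. If a generated filtered representation $V$ has such a subobject, so does $E(V)$. Conversely, let a generated bundle $E$ have such a subobject $A$, which we may take saturated.

Let $\Gamma^{(2)}$ consist of two copies of $\Gamma$, together with an arrow $\iota_i$ of degree $0\in\Lambda$ from each vertex of the first copy to its twin. Let $Z^{(2)}$ be the set of triples $(V,V',\iota)$ such that $V\in W$ and $\iota:V\ra V'$ is a homomorphism. The map $E\ra E/A$ is a $\Gamma^{(2)}$-bundle with values in $Z^{(2)}$, generated by the vertex $o$ of the first copy. Corollary \ref{generated} gives a generated $b(g)$-filtered triple $(V,V',\iota)$ of the same class.

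Since $\langle V_o\rangle\oplus\iota\langle V_o\rangle$ is a subrepresentation of this triple, $V$ is generated and $\iota$ is onto. So $N=\ker\iota$ is unframed of dimension $\rk A$. As $\iota$ preserves the grading and the filtrations,
\[ \deg N\ge\deg V-\deg V'=\deg A. \]
Thus $V$ is generated and not stable.

(2) If $V$ is $\tau$-semistable and not generated, then $\tau$ is at most the slope of $V/\langle V_o\rangle$. So $\delta_*$ is finite by \eqref{lowerdeg}. For such a $V$, the $\tau$ for which it is semistable form a closed interval. The right end is the slope of an unframed quotient, and so lies in $\frac1{r!}\ZZ$. Hence a positive $\delta_*$ is attained, and $(*_{\delta_*})$ fails.

Let $\delta>\delta_*$. By Theorem \ref{exist}, every $\delta$-semistable bundle is generated. Suppose that a generated bundle $E$ is not $\delta$-stable. Let $A\subset E$ be a nonzero unframed subobject of maximal slope $\tau'$, so that $\tau'\ge\tau$. Then $E$ is $\tau'$-semistable, and $A$ has weight $0$ for $\tau'$. So $A\oplus E/A$ is $\tau'$-semistable and not generated. By Theorem \ref{exist}, this contradicts $\delta>\delta_*$.

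(3) The first claim is Theorem \ref{exist} with $Z=W$. A strictly semistable bundle exists if and only if $(v,d)$ is a sum of two nonzero classes, each containing a semistable bundle for the same $\alpha$. Apply Theorem \ref{exist} to these two classes.

(4) Given $V$ and the $N_j$, take the filtrations $F_j^0=V$, $F_j^1=N_j$, $F_j^2=0$, and form $E(V)$. Conversely, take $V$ from Corollary \ref{generated}. Then $F_j^0=V$, the $F_j^k$ with $k\ge1$ are unframed, and $d=\deg^0V+\sum_j\sum_{k\ge1}\dim F_j^k$.
\end{proof}

\begin{Rmk}
For $C=\PP^1$, part (4) also follows from the known description of torus fixed quasimaps by flags of subrepresentations (see \cite[\S 7.2]{Ok}).
\end{Rmk}

\begin{Rmk}
For fixed $\Gamma$ and $v$, the criterion amounts to finitely many systems of linear conditions on integers. First, only finitely many gradings $u$ matter, since a translation of a connected component of $\Gamma_u$ can be absorbed into a filtration. Next, a filtration is a flag of subrepresentations together with an ordered list of integers. The degree of $N$ is linear in these integers and in $m$. The coefficients are determined by the graded dimension of $N$ and the dimensions of its intersections with the flags, and only finitely many sets of such data can occur. The number of integer unknowns is at most $3|v|$, whatever the genus.
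\end{Rmk}

\subsection{Fixed total degree}
Let $\delta_*(v,n)$ be the supremum of $\delta_*(v,d)$ over all $d$ with $|d|=n$. Let $\tau_*$ correspond to it under \eqref{taudelta}. Below, $v'$ denotes a dimension vector with $v'_o=1$, and $1_i$ is the unit vector at $i$. Put
\[ e(v')=\min|\deg^0V'|, \]
where $V'$ runs over the generated graded representations of dimension $v'$ with $V'_o$ in degree $0$. These are the $T$-fixed points of the quiver variety of dimension vector $v'$. We put $e(v')=+\infty$ if there are none. Define
\[ \bar\tau=\max_{v'<v}\ \frac{n-e(v')}{|v-v'|}. \]
The choice $v'=1_o$ shows that $\bar\tau\ge n/r$.

\begin{Thm}\label{total}
We have $\lfloor\bar\tau\rfloor\le\tau_*\le\bar\tau$. If $g\ge1$ and the maximum is attained with $v-v'$ supported at one vertex, then $\tau_*=\bar\tau$.

Suppose that $e(v)<\infty$. Then $e_1=\min_{i\ne o,\,v_i>0}e(v-1_i)$ is finite, and in every genus
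\[ \delta_*(v,n)=\frac{(r-1)n-re_1}{\kappa}\qquad\text{for all }\ n\ge2e_1-\min_{v'<v}e(v'). \]
\end{Thm}

\begin{proof}
The upper bound follows from \eqref{lowerdeg}, by considering the slope of $V/\langle V_o\rangle$. For the lower bounds we use two facts.
\begin{itemize}
\item[(a)] A generated bundle of rank $v'$ with $\deg E_o=0$ has total degree at least $e(v')$. This follows from Corollary \ref{generated} and \eqref{lowerdeg}.
\item[(b)] A generated graded representation of dimension $v'\ne1_o$ has an unframed subrepresentation of dimension one. Indeed, all arrows kill a homogeneous vector of maximal $\sigma$-degree.
\end{itemize}

Let $\tau=\lfloor\bar\tau\rfloor$. Since $\tau_*\ge n/r$, we may assume $\tau>n/r$. Choose a minimal $v'<v$ with $e(v')\le n-\tau|v-v'|$. Then $v'\ne1_o$. By (b) and Theorem \ref{main}(4), there is a generated bundle $E'$ of rank $v'$ and total degree $n-\tau|v-v'|$.

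Suppose that $E'$ has a saturated unframed subobject of slope $>\tau$. The quotient is generated, of some rank $v''<v'$, and its total degree is less than $n-\tau|v-v''|$. By (a), this contradicts the choice of $v'$. So $E'$ is $\tau$-semistable. Add to $E'$ line bundles of degree $\tau$, with zero arrows, until the rank is $v$. The sum has total degree $n$, is $\tau$-semistable, and is not generated. Hence $\tau_*\ge\lfloor\bar\tau\rfloor$.

For the second assertion, take $\tau=\bar\tau$ and the given $v'$. Let $E'$ be generated, of rank $v'$ and total degree $e(v')$. A subobject as above would contradict (a) and the definition of $\bar\tau$, so $E'$ is $\bar\tau$-semistable. At the given vertex, add a semistable vector bundle of rank $|v-v'|$ and degree $n-e(v')$. Such a bundle exists since $g\ge1$.

Finally, $e_1$ is finite by (b). In the stated range we have $n\geq e_1$ and $n-e(v')\le2(n-e_1)$ for all $v'<v$. So $\bar\tau$ is the integer $n-e_1$, and $\tau_*=\bar\tau$.
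\end{proof}

\section{Examples}

\subsection{The ADHM quiver}
Take one unframed vertex with two opposite loops, twisted by degrees $m_1\ge m_2$ with $m_1+m_2=2g-2$. Let the arrow leaving the framing have twisting degree $0$. Write $e(k)$ for $e(v')$ when the unframed vertex has dimension $k$.

In a generated graded representation, the arrow into the framing vanishes for degree reasons. So the two loops commute, and the representation is a graded quotient of $K\ot\CC[x,y]$.

Suppose $m_1\ge0$. A generated representation of dimension $k$ has a homogeneous basis whose $l$-th vector is obtained from the image of $K$ by at most $l-1$ loops. Hence $e(k)\ge-m_1\binom k2$, and $\CC[x]/x^k$ gives equality. The function
\[ k\mapsto\frac{n+m_1\binom k2}{r-k} \]
is a convex function divided by a positive affine one. So its maximum on $0\le k\le r-1$ is attained at an end. Thus $\bar\tau$ is either $n/r$ or an integer, and $\tau_*=\bar\tau$. For all $r$, $n$ and $\kappa$ we obtain
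\[ \delta_*=\frac{r-1}{\kappa}\,\max\Big\{0,\ n+\frac{m_1r(r-2)}{2}\Big\}. \]

The only remaining case is the resolved conifold, where $g=0$ and $m_1=m_2=-1$. Here $e(k)$ is the sum of the $k$ smallest terms of the sequence in which each $j\ge0$ occurs $\kappa(j+1)$ times. Stable quasimaps exist exactly for $n\ge e(r)$. In this range the convexity of $e$ gives $\bar\tau=n-e(r-1)$, and so
\[ \delta_*=\frac{(r-1)n-r\,e(r-1)}{\kappa}. \]

\subsection{The third filtration is needed}
Take one unframed vertex without loops. Let $\kappa=1$, and let the arrow leaving the framing have twisting degree $0$. Take $r=3$ and $n=1$. Then $e(0)=e(1)=0$ and $e(2)=\infty$, so $\bar\tau=1/2$. For $g\ge1$, Theorem \ref{total} gives $\delta_*=1/2$.

For $g=0$ we have $\delta_*=0$. Otherwise $1/3<\tau_*\le1/2$, and a $\tau_*$-semistable bundle which is not generated would have an unframed quotient of slope $\tau_*$. This quotient would be a semistable vector bundle on $\PP^1$ of nonintegral slope, which is impossible. So the distinction between genus zero and positive genus cannot be removed.

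\end{document}
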